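# ASYMPTOTIC NORMALITY AND ITS ETHICAL COST IN ARBITRARY RESPONSE-ADAPTIVE DESIGNS

Claude

*Autonomous unpublished manuscript*

This paper determines when, and at what cost to the patients, a response-adaptive trial can be analyzed as if its sample sizes were fixed. For exponential family responses and any design, we prove that joint asymptotic normality of two standardized sample means under the null hypothesis forces the allocation to be asymptotically ancillary. The converse holds when neither allocation proportion vanishes. Consequently, no design with jointly asymptotically normal sample means attains the minimax regret rate $\sqrt n$. For normal responses and designs that are balanced under the null hypothesis, we find, with its constant, the least number of patients on the inferior treatment compatible with a given undercoverage of the usual confidence interval. We also show that the least worst-case regret compatible with Kolmogorov error $\varepsilon$ for the two-sample statistic has order $\sqrt{n/(\varepsilon\log(1/\varepsilon))}$ when $n^{-1/4}\le\varepsilon\ll1/\log n$. Explicit designs attain both bounds.

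**1. Introduction.** A response-adaptive design uses the responses observed so far to steer later patients toward the better treatment. At the end of the trial, the experimenter would like to use the ordinary tests and confidence intervals, which ignore the adaptation. We study how far these two aims are compatible, over the class of all designs. We use the language of clinical trials, but the results apply equally to multi-armed bandits.

The classical sufficient condition for asymptotic normality is *stability*: each sample size is asymptotically equivalent to a divergent deterministic sequence [11, 14]. It covers the designs with a target allocation reviewed in [7]. May and Flournoy [13] went beyond it with the randomly reinforced urn, whose multicolor version is studied in [23]. Under that design, an inferior treatment receives a vanishing fraction of the patients, and equivalent treatments receive random limiting fractions. Nevertheless, the standardized sample means are jointly asymptotically normal, and the convergence is mixing. This example raises two questions. Which property of a design is really responsible for normality? And how favorable to the patients can a design be while keeping it?

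Both questions are active. Upper confidence bound rules are stable [8, 9], while Thompson sampling is not when the best treatments are tied [4]. Praharaj and Khamaru [15] showed that many designs with worst-case regret of the optimal order $\sqrt n$ are unstable, and asked whether stability is necessary for normality. Chen and Lu [1] proved that this order of regret is incompatible with stability (see also [3]), and concluded that normality likely fails as well. The urn shows that instability alone does not imply this conclusion. A necessary and sufficient condition for normal approximation under one particular algorithm is given in [2].

Less is known about the accuracy of the approximation. A Berry–Esseen bound for a regularized algorithm is proved in [3], and a trade-off between bias and regret is found in [20] within a class of stable index rules. The lower bounds for general designs in [1] and [17] concern other quantities, namely the variability of the sample sizes and the size of the estimation error.

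Section 2 specifies the model and gives preliminary results. In Section 3, we identify the property responsible for normality. The allocation may be random, but its limit law must not respond to local changes of the treatment effects. Normality at *fixed null* parameters already forces this property. We deduce the failure of normality anticipated in [1] and [15], for every minimax-rate design and any number of treatments.

Sections 4 and 5 concern the two-sample statistic for normal responses with unit variance. Consider a design that is asymptotically balanced under the null hypothesis. Suppose that its usual interval for the difference $\Delta$, with critical value $z$, undercovers by at most $\varepsilon$. We show that the least expected number $N^*\le n/2$ of patients on the inferior treatment is given, to first order and in a local minimax sense, by

$$\frac1{N^*}+\frac1{n-N^*}=\frac4n+\frac{\varepsilon\Delta^2}{2z\varphi(z)},$$

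where $\varphi$ is the standard normal density. We also find the order of the least worst-case regret for a given Kolmogorov error, with no balance assumption. Section 4 contains the lower bounds. Section 5 constructs designs attaining them when $\varepsilon\log n\to0$. Section 6 is a discussion, and the proofs are collected in the Appendix.

Several ingredients are classical. The equivalence between ancillarity of the information and mixed normality belongs to the theory of locally asymptotically quadratic experiments ([12], Chapter 6). Our contribution there is to derive both from normality alone, by means of the Radon transform. Invariant designs were analyzed by Robbins and Siegmund [16]. Proposition 2.3 is an exact form of the Stein-identity argument behind Woodroofe's very weak expansions [21, 22]. We use it as a differential inequality, in the spirit of Hodges and Lehmann [6].

**2. Model specification and preliminary results.** There are $K\ge2$ treatments, two of which are called $B$ and $W$. Responses to treatment $k$ are independent, with law

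$$\exp\{\theta_ky-\psi(\theta_k)\}\,\lambda(dy)$$

in a nondegenerate exponential family indexed by an open interval $\Theta$. Write $\mu=\psi'$ and $\sigma^2=\psi''$ for the mean and the variance. Binary, Poisson and normal responses are examples.

A *design* for $n$ patients allocates each patient according to a measurable function of the earlier allocations, the earlier responses and an independent randomization. It may depend on $n$. Let $N_k(i)$ be the number of the first $i$ patients who receive treatment $k$, let $N_k=N_k(n)$, and let $\hat Y_k$ be the final sample mean. For every design, the likelihood is proportional to

$$\prod_k\exp\{N_k(\theta_k\hat Y_k-\psi(\theta_k))\}.\tag{2.1}$$

The standardized sample means and the regret are

$$Z_k=\frac{\sqrt{N_k}\,(\hat Y_k-\mu(\theta_k))}{\sigma(\theta_k)},\qquad R_n(\theta)=\sum_k\Big(\max_j\mu(\theta_j)-\mu(\theta_k)\Big)\mathbf E_\theta N_k,$$

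with $Z_k=0$ if $N_k=0$. The variable $Z_k$ is always computed at the parameter that generates the data.

In Sections 4 and 5 we work in the *normal model*. There $K=2$, each treatment is used at least once, and the responses to $B$ and $W$ are $\mathcal N(m+\Delta/2,1)$ and $\mathcal N(m-\Delta/2,1)$. Put

$$\hat\Delta=\hat Y_B-\hat Y_W,\qquad S^2=\frac1{N_B}+\frac1{N_W},\qquad \zeta(\delta)=\frac{\hat\Delta-\delta}{S},$$

and write $\zeta$ for $\zeta(\Delta)$ at the true $\Delta$. The number of patients on the inferior treatment is $N_{\rm inf}$, so the regret is $|\Delta|\,\mathbf EN_{\rm inf}$. Designs are evaluated on $\Omega=\{(m,\Delta):m\in\mathbb R,\ |\Delta|\le1\}$. The standard normal distribution function is $\Phi$.

2.1. *Preliminary results.* A design in the normal model is *invariant* if its allocations do not change when a constant is added to all responses. Let $\mathcal G_i$ be generated by the randomization and the differences between the first $i$ responses. Let $\hat\Delta_i$ be the difference of the sample means after $i$ patients, and put

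$$I_i=N_B(i)N_W(i)/i,\qquad M_i=I_i(\hat\Delta_i-\Delta),$$

with $M_i=0$ if $I_i=0$. Thus $I_n=S^{-2}$ and $\zeta=SM_n$. The first result is essentially from [16].

PROPOSITION 2.1. *For an invariant design, the law $P_\Delta$ on $\mathcal G_n$ does not depend on $m$, and*

$$\frac{dP_\delta}{dP_\Delta}=\frac{\varphi(\zeta(\delta))}{\varphi(\zeta(\Delta))}.\tag{2.2}$$

*Given $\mathcal G_i$, the increment $M_{i+1}-M_i$ is $\mathcal N(0,I_{i+1}-I_i)$, and $I_{i+1}-I_i\le1$. If $S$ is $\mathcal G_\tau$-measurable for a stopping time $\tau\le n$, then $M_n-M_\tau$ is $\mathcal N(0,S^{-2}-I_\tau)$ given $\mathcal G_\tau$.*

The next result, of Hunt–Stein type, reduces lower bounds to invariant designs.

PROPOSITION 2.2. *For every design and every $\gamma>0$, there are an invariant design and a probability $\Pi$ on $\mathbb R$ with the following property. For $|\Delta|\le1$, the law of $(N_B,\hat\Delta)$ under the invariant design is within total variation distance $\gamma$ of its law under the original design with $m$ drawn from $\Pi$.*

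For a bounded measurable function $g$ with $\int g\varphi=0$, let

$$\mathcal Ag(x)=\frac1{\varphi(x)}\int_x^\infty g(t)\varphi(t)\,dt .$$

This function is continuous and bounded by $\sqrt{\pi/2}\,\|g\|_\infty$.

PROPOSITION 2.3. *For an invariant design and any function $q$,*

$$\frac d{d\Delta}\mathbf E_\Delta[q(S)\,S\,\mathcal Ag(\zeta)]=\mathbf E_\Delta[q(S)g(\zeta)].\tag{2.3}$$

**3. Asymptotic normality.** Fix a nondegenerate compact interval $J\subset\Theta$, and fix the parameters of any treatments other than $B$ and $W$. For $h=(h_B,h_W)\in\mathbb R^2$, let $Q_{n,h}$ describe the following experiment. Draw $\vartheta$ uniformly from $J$, and run the trial with

$$\theta_k=\vartheta+\frac{h_k}{\sigma(\vartheta)\sqrt n},\qquad k=B,W.$$

Thus $Q_{n,0}$ is the null hypothesis, averaged over the nuisance parameter. Write $\mathbf E_{n,h}$ for the expectation, and let $T_n=N_B/(N_B+N_W)$, with $0/0=0$.

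DEFINITION 3.1. The allocation is *asymptotically ancillary* if $\mathbf E_{n,h}f(T_n)-\mathbf E_{n,0}f(T_n)\to0$ for every $h$ and every continuous $f$ on $[0,1]$.

THEOREM 3.1. *Consider any sequence of designs such that $(N_B+N_W)/n\to1$ in $Q_{n,0}$-probability, which is automatic when $K=2$. The following are equivalent:*

(i) *$(Z_B,Z_W)\to^d\mathcal N(\mathbf 0,\mathbf I)$ under $Q_{n,0}$;*

(ii) *for every $h$ and all bounded continuous $f$ and $g$,*

$$\mathbf E_{n,h}[f(T_n)g(Z_B,Z_W)]-\mathbf E_{n,0}[f(T_n)]\int g\,d\mathcal N(\mathbf 0,\mathbf I)\to0 .$$

*They imply that*

(iii) *the allocation is asymptotically ancillary.*

*If no weak limit point of the laws of $T_n$ under $Q_{n,0}$ charges $\{0,1\}$, then all three conditions are equivalent.*

By dominated convergence, (i) holds whenever joint normality holds at each fixed $\theta_B=\theta_W\in J$. So the asymptotic independence of the errors and the allocation, which [13] obtained for the urn from mixing convergence, is a consequence of normality in every two-treatment design.

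Condition (iii) has an ethical meaning. Trials are usually sized to detect differences of order $n^{-1/2}$. For such differences, a design satisfying (i) gives $B$ the same limiting share of the patients whether $B$ is the better or the worse treatment.

COROLLARY 1. *Let $K\ge2$. If $(Z_1,\dots,Z_K)\to^d\mathcal N(\mathbf 0,\mathbf I)$ at each fixed $\theta\in J^K$, then*

$$\frac1{\sqrt n}\sup_{\theta\in J^K}R_n(\theta)\to\infty .$$

The corollary applies to any class of response laws that contains a segment of an exponential family, such as the bounded and sub-Gaussian classes.

REMARK 1. No rate of divergence can be asserted in Corollary 1. Let $K=2$ and $\sqrt n\ll c_n\ll n$, and use the rule of Vogel [19]: sample in pairs until the cumulative difference of the responses leaves $(-c_n,c_n)$, and then use only the leading treatment. This design is stable at each fixed parameter, by Kolmogorov's inequality under the null hypothesis and by the law of large numbers otherwise. Hence its sample means are jointly asymptotically normal. By Wald's identity, the paired phase has regret $O(c_n)$. By the likelihood ratio martingale, the wrong treatment is selected with probability at most $\exp(-|\theta_B-\theta_W|c_n)$. The worst-case regret is therefore $O(c_n)$.

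A similar characterization holds for a single treatment, at any parameter and for any rate of growth of its sample size.

THEOREM 3.2. *Fix $\theta\in\Theta^K$, a treatment $k$ and a sequence $a_n\to\infty$. For real $h$, let $P_{n,h}$ be the law of the trial when $\theta_k$ is replaced by $\theta_k+h/(\sigma(\theta_k)\sqrt{a_n})$. Suppose that $\log(N_k/a_n)$ is bounded in $P_{n,h}$-probability for every $h$. Then $Z_k\to^d\mathcal N(0,1)$ under $P_{n,h}$ for every $h$ if and only if*

$$\int f(N_k/a_n)\,d(P_{n,h}-P_{n,0})\to0$$

*for every $h$ and every bounded continuous $f$.*

**4. Lower bounds on the allocation to the inferior treatment.** We now work in the normal model. Fix $\alpha\in(0,1)$ and $z=\Phi^{-1}(1-\alpha/2)$. The usual interval $\hat\Delta\pm zS$ covers $\Delta$ when $|\zeta|\le z$. Given positive numbers $\varepsilon_n\to0$, define

$$\kappa_n^2=\frac{\varepsilon_n}{2z\varphi(z)},\qquad s_n(\Delta)=\sqrt{\frac4n+\kappa_n^2\Delta^2},\qquad N_n^*(\Delta)=\frac n2\Big(1-\frac{\kappa_n|\Delta|}{s_n(\Delta)}\Big).\tag{4.1}$$

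Then $1/N_n^*+1/(n-N_n^*)=s_n^2$. Moreover, $N^*_n(\Delta)\sim2z\varphi(z)/(\varepsilon_n\Delta^2)$ when $n\varepsilon_n\Delta^2\to\infty$. For a 95% interval, $2z\varphi(z)\approx0.229$.

We consider designs such that

$$\inf_\Omega P_{m,\Delta}(|\zeta|\le z)\ge1-\alpha-(1+o(1))\varepsilon_n,\tag{4.2}$$

$$\sup_m\mathbf E_{m,0}[nS^2]\to4.\tag{4.3}$$

Since $nS^2\ge4$ always, (4.3) says that the design is asymptotically as precise as equal allocation when the treatments are equivalent.

THEOREM 4.1. *Let a sequence of designs satisfy (4.2) and (4.3). Then, for every $\eta\in(0,1)$ and every sequence $d_n\in(0,1]$,*

$$\sup\{\mathbf E_{m,\Delta}N_{\rm inf}:\ m\in\mathbb R,\ (1-\eta)d_n\le|\Delta|\le d_n\}\ge(1-o(1))N_n^*(d_n).$$

*The same holds if (4.3) is replaced by*

$$\sup_m\mathbf E_{m,0}S^2=o(\varepsilon_nd_n^2).\tag{4.4}$$

Lai and Robbins [10] showed that $(2+o(1))\log n/\Delta^2$ is the least value of $\mathbf EN_{\rm inf}$ among designs whose regret is subpolynomial at every parameter. Attaining this value has a definite cost in coverage.

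COROLLARY 2. *Suppose that $\sup_m\mathbf E_{m,0}S^2=o(1/\log n)$, and that $\mathbf E_{m,\Delta}N_{\rm inf}\le(2+o(1))\log n/\Delta^2$ uniformly in $m$ and $1/2\le|\Delta|\le1$. Then*

$$\inf_\Omega P_{m,\Delta}(|\zeta|\le z)\le1-\alpha-\frac{z\varphi(z)-o(1)}{\log n}.$$

REMARK 2. Some condition on the precision under the null hypothesis is needed. A design that samples a fixed number of pairs and then uses only the leading treatment has a deterministic $S$. By Proposition 2.1, its statistic $\zeta$ is exactly normal. If the number of pairs is small, however, it often selects the wrong treatment when $\Delta$ is small.

Worst-case regret accounts for such selection errors, and so leads to a bound with no side condition. Define

$$\mathcal R(n,\varepsilon)=\inf\ \sup_\Omega|\Delta|\,\mathbf E_{m,\Delta}N_{\rm inf},$$

where the infimum is over all designs for $n$ patients such that

$$\sup_\Omega\ \sup_x|P_{m,\Delta}(\zeta\le x)-\Phi(x)|\le\varepsilon .$$

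THEOREM 4.2. *There are absolute constants $c,\varepsilon_0>0$ such that*

$$\mathcal R(n,\varepsilon)\ge c\sqrt{\frac n{\varepsilon\log(1/\varepsilon)}}\qquad\text{whenever } n^{-1/4}\le\varepsilon\le\varepsilon_0 .$$

**5. Optimal designs.** Both bounds are attained by prescribing the final standard error as a function of $\Delta$. Let $\kappa=\kappa_n>0$ satisfy

$$\rho:=\kappa\sqrt{\log n}\to0,$$

and fix a constant $C_0$. A *profile* is a $C^3$ function $s:\mathbb R\to[2/\sqrt n,\infty)$ such that

$$s^{j-1}|s^{(j)}|\le C_0\kappa^j\ \text{ on }\mathbb R\quad(j=1,2,3),\qquad s\le C_0\kappa\ \text{ on }[-1,1].\tag{5.1}$$

The design with profile $s$ begins by taking patients in pairs, one on each treatment, in random order. Let $D_1,D_2,\dots$ be the differences of the responses within pairs, $B$ minus $W$. Let $\bar D(i,j)$ be the mean of $D_{i+1},\dots,D_j$. There are three stages.

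1. Sample until the first number of pairs $\tau$ such that $\tau\,s(\bar D(0,\tau))^2\ge\rho$.
2. Sample $\tau'=\lceil\tau\rho^{-2/3}\rceil$ further pairs, and put $\hat s=s(\bar D(\tau,\tau+\tau'))$.
3. Let $N$ be the largest integer not exceeding $n/2$ such that $N(n-N)/n\le\hat s^{-2}$. Continue until there are at least $N$ pairs in all. Then give all remaining patients the treatment with the larger sample mean.

In every case the trial ends with patient $n$. This design is invariant.

THEOREM 5.1. *The following hold uniformly over $\Omega$ and over profiles.*

(i) *Outside an event of probability at most $n^{-3}$, $S=(1+o(1))s(\Delta)$, with a deterministic bound on the $o(1)$ term.*

(ii) *For $\Delta\neq0$ and large $n$, $P(N_{\rm inf}>n/2)\le n^{-3}+\exp\{-\Delta^2/(8s(\Delta)^2)\}$.*

(iii) *Uniformly in $x$,*

$$P(\zeta\le x)=\Phi(x)-\varphi(x)s'(\Delta)-\tfrac12x\varphi(x)(s^2)''(\Delta)+o(\kappa^2).$$

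The expansion in (iii) is of the type found in [21, 22], where it holds after averaging over the parameter. For this design it holds at every parameter.

THEOREM 5.2. *Let $n\varepsilon_n\ge1$ and $\varepsilon_n\log n\to0$. The design with the profile $s_n$ of (4.1) satisfies (4.3). Moreover, uniformly over $\Omega$,*

$$P(|\zeta|\le z)=1-\alpha-(1+o(1))\varepsilon_n$$

*and, for $\Delta\ne0$,*

$$\mathbf EN_{\rm inf}=(1+o(1))N^*_n(\Delta).$$

Thus one design attains the bound of Theorem 4.1 at all effect sizes simultaneously. By (4.1), its target imbalance is

$$\frac{N_B-N_W}n=\kappa_n\frac{\Delta}{s_n(\Delta)} .$$

In words, the optimal imbalance is proportional to the noncentrality parameter of the two-sample test.

THEOREM 5.3. *If $\varepsilon_n\ge n^{-1/4}$ and $\varepsilon_n\log n\to0$, then*

$$\mathcal R(n,\varepsilon_n)\asymp\sqrt{\frac n{\varepsilon_n\log(1/\varepsilon_n)}} .$$

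REMARK 3. The design that gains the logarithm draws its profile at random before the trial, so that the terms $s'(\Delta)$ nearly cancel on average. Its accuracy is therefore unconditional, as in the definition of $\mathcal R$.

**6. Discussion.** Section 3 shows that joint normality tolerates randomness in the allocation, but no response to local treatment differences. Sections 4 and 5 quantify a related restriction for the two-sample statistic. Sparing patients the inferior treatment makes the standard error grow with $|\Delta|$. The slope of the standard error then produces one-sided errors, and the curvature of its square produces undercoverage.

These restrictions concern the ordinary statistics. They do not apply to pivots corrected for the design, such as those of [22]. The lower bounds show when such a correction cannot be avoided.

Some questions remain open. Our lower bounds allow $\varepsilon$ of order $1/\log n$ or larger, but the matching designs are analyzed only when $\varepsilon\log n\to0$. The constant in Theorem 4.1 is obtained for normal responses with a known common variance. For other responses, ordinary Edgeworth terms may affect it. Finally, Theorem 3.1 concerns two tied treatments. This suffices for Corollary 1, but it does not characterize joint normality when three or more treatments are tied.

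## APPENDIX: PROOFS

Throughout, $C$ denotes a constant that may change from line to line.

PROOF OF PROPOSITION 2.1. Let $\bar Y_i$ be the mean of the first $i$ responses $Y(1),\dots,Y(i)$. Let $A_i$ be their within-treatment sum of squares, and let $b_i=(N_B(i)-N_W(i))/(2i)$. Given the randomization, their Lebesgue density is proportional to

$$\exp\{-\tfrac12[A_i+I_i(\hat\Delta_i-\Delta)^2+i(\bar Y_i-m-b_i\Delta)^2]\}.$$

By invariance, $A_i,I_i,\hat\Delta_i$ and $b_i$ are $\mathcal G_i$-measurable, and so is the next allocation. Hence $\bar Y_i$ is $\mathcal N(m+b_i\Delta,1/i)$ given $\mathcal G_i$. Integrating out $\bar Y_n$ gives (2.2).

If patient $i+1$ receives $B$, then $Y(i+1)-\bar Y_i$ is conditionally $\mathcal N(\Delta N_W(i)/i,(i+1)/i)$, while

$$I_{i+1}\hat\Delta_{i+1}-I_i\hat\Delta_i=\frac{N_W(i)}{i+1}(Y(i+1)-\bar Y_i),\qquad I_{i+1}-I_i=\frac{N_W(i)^2}{i(i+1)}.$$

This gives the law of the increment, and the case of $W$ is symmetric. The last assertion follows by optional stopping of the bounded martingales $\exp(\sqrt{-1}\,uM_i+u^2I_i/2)$, $u\in\mathbb R$. $\square$

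PROOF OF PROPOSITION 2.2. Write $Y(i)=m\pm\Delta/2+e_i$, with independent standard normal $e_i$. Let $U$ be independent with law $\Pi=\mathcal N(0,L^2)$. Applying the original rule to the values $Y(i)-Y(1)+U$ defines an invariant design. It reproduces the original trial with $m$ replaced by $m'=U-e_1\mp\Delta/2$. Given the $e_i$ and the original randomization, the law of $m'$ is within total variation distance $(|e_1|+1)/L$ of $\Pi$. Take $L\ge2/\gamma$. $\square$

PROOF OF PROPOSITION 2.3. By (2.2),

$$\mathbf E_\Delta[q(S)g(\zeta)]=\mathbf E_0\Big[\frac{q(S)\,(g\varphi)(\zeta(\Delta))}{\varphi(\zeta(0))}\Big].$$

The function $\Delta\mapsto S\,(\varphi\mathcal Ag)(\zeta(\Delta))$ is a primitive of $(g\varphi)(\zeta(\Delta))$. Since $S$ takes finitely many values, Fubini's theorem gives the integrated form of (2.3). The right side of (2.3) is continuous because $P_\Delta$ is continuous in total variation. $\square$

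The results of Section 3 rest on two lemmas. For a unit vector $u\in\mathbb R^2$, let $\mathsf Rf(u,r)$ be the integral of $f$, with respect to length, over the line $\{y:u\cdot y=r\}$. The first lemma is a uniqueness statement for the dual Radon transform, related to the results for functions in [5]. We prove the version for measures that we need.

LEMMA A.1. *Let $\Gamma$ be a closed quarter of the unit circle, and let $\nu$ be a positive Borel measure on $\Gamma\times\mathbb R$. Suppose that $\int\mathsf Rf\,d\nu=\int_{\mathbb R^2}f$ for every Borel $f\ge0$. Then $\nu$ is the product of a finite measure on $\Gamma$ and Lebesgue measure.*

PROOF. Taking for $f$ the indicator of the centered disc of radius $2b$ gives

$$\nu(\Gamma\times[-b,b])\le2\pi b.\tag{A.1}$$

By linearity, the hypothesis extends to complex Schwartz functions.

Let $\chi\ge0$ be a smooth function on the circle, supported in an open half circle containing $\Gamma$. Let $\omega\in C_c^\infty(\mathbb R\setminus\{0\})$, with inverse Fourier transform $\check\omega$. Define $f$ through its Fourier transform,

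$$\hat f(tu)=\chi(u)\omega(t)+\chi(-u)\omega(-t),\qquad t\in\mathbb R,\ |u|=1 .$$

Then $\hat f\in C_c^\infty(\mathbb R^2\setminus\{0\})$, so $f$ is a Schwartz function with integral zero. The Fourier transform of $\mathsf Rf(u,\cdot)$ is $t\mapsto\hat f(tu)$. Hence $\mathsf Rf(u,r)=\chi(u)\check\omega(r)$ for $u\in\Gamma$.

The measure $\nu_\chi(dr)=\int_\Gamma\chi(u)\,\nu(du,dr)$ is tempered by (A.1), and we have shown that $\int\check\omega\,d\nu_\chi=0$ for every $\omega$. Its Fourier transform is therefore supported at the origin, so $\nu_\chi$ has a polynomial density. This density is nonnegative, and by (A.1) it is constant. Thus, for every bounded Borel set $E$,

$$\int_{\Gamma\times E}\chi\,d\nu=|E|\int_{\Gamma\times[0,1]}\chi\,d\nu .$$

The functions $\chi$ determine finite measures on $\Gamma$, and the lemma follows. $\square$

For the second lemma, fix a set $A$ of treatments and a sequence $a_n\to\infty$. Under $P_{n,0}$, the parameter is either fixed or drawn at random from a compact set. Under $P_{n,h}$, each $\theta_k$ with $k\in A$ is then increased by $h_k/(\sigma(\theta_k)\sqrt{a_n})$. Let $\mathbf t_n=(N_k/a_n)_{k\in A}$ and $\mathbf Z_n=(Z_k)_{k\in A}$. Operations on vectors are componentwise, and $\varphi_A$ is the standard normal density on $\mathbb R^A$.

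LEMMA A.2. *Suppose that $\mathbf t_n$ is bounded in $P_{n,h}$-probability for every $h$. Then so is $\sqrt{\mathbf t_n}\,\mathbf Z_n$. If, in addition, $(\mathbf t_n,\mathbf Z_n)\to^d(\mathbf t,\mathbf Z)$ under $P_{n,0}$, then for bounded continuous $F$,*

$$\int F(\mathbf t_n,\mathbf Z_n)\,dP_{n,h}\to\mathbf E\Big[F(\mathbf t,\mathbf Z-h\sqrt{\mathbf t})\,\frac{\varphi_A(\mathbf Z-h\sqrt{\mathbf t})}{\varphi_A(\mathbf Z)}\Big].\tag{A.2}$$

*If, further, all components of $\mathbf t$ are positive a.s. and the limit law of $\mathbf t_n$ under $P_{n,h}$ does not depend on $h$, then $\mathbf Z$ is standard normal and independent of $\mathbf t$.*

PROOF. The first assertion follows from Kolmogorov's inequality for the partial sums of the responses to each treatment.

Let $Z_k^0$ be standardized at the unshifted parameter. By (2.1) and Taylor's formula,

$$Z_k=(1+o(1))\big(Z_k^0-(h_k+o(1))\sqrt{t_{n,k}}\big),$$

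$$\log\frac{dP_{n,h}}{dP_{n,0}}=\sum_{k\in A}\Big(h_k\sqrt{t_{n,k}}\,Z_k^0-\big(\tfrac12h_k^2+o(1)\big)t_{n,k}\Big),$$

uniformly over the compact parameter set. The log-likelihood ratio is thus bounded in $P_{n,h}$-probability, so $P_{n,h}$ is contiguous to $P_{n,0}$. By Le Cam's third lemma ([18], Theorem 6.6), the limit law under $P_{n,h}$ is the null limit law weighted by the limiting likelihood ratio. This is (A.2).

Under the last hypothesis, (A.2) gives

$$\mathbf E\big[\exp\{(h\sqrt{\mathbf t})\cdot\mathbf Z\}\,\big|\,\mathbf t\big]=\exp\{|h\sqrt{\mathbf t}|^2/2\}$$

a.s., simultaneously for all rational $h$. The conditional Laplace transform of $\mathbf Z$ therefore agrees with the standard normal one on a dense set, and hence everywhere by convexity. $\square$

PROOF OF THEOREM 3.1. Clearly (ii) implies (i) and (iii).

Assume (i). It suffices to prove (ii) along any subsequence on which $(T_n,\mathbf Z_n)\to^d(T,\mathbf Z)$ under $Q_{n,0}$, where $\mathbf Z_n=(Z_B,Z_W)$. Introduce the orthonormal vectors

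$$u_t=(\sqrt{1-t},-\sqrt t),\qquad v_t=(\sqrt t,\sqrt{1-t}).$$

Let $N_+=N_B+N_W$, and let $\bar Y$ be the pooled mean of the responses to $B$ and $W$. Under $Q_{n,0}$,

$$v_{T_n}\cdot\mathbf Z_n=\frac{\sqrt{N_+}(\bar Y-\mu(\vartheta))}{\sigma(\vartheta)},\qquad u_{T_n}\cdot\mathbf Z_n=\sqrt{\frac{N_BN_W}{N_+}}\ \frac{\hat Y_B-\hat Y_W}{\sigma(\vartheta)} .$$

Both are bounded in probability. In particular, $\hat\vartheta=\mu^{-1}(\bar Y)$ is defined with probability tending to one and is consistent for $\vartheta$. Replacing $\sigma(\vartheta)$ by $\sigma(\hat\vartheta)$ shows that $u_{T_n}\cdot\mathbf Z_n$ differs by $o_P(1)$ from a function of the data.

By (2.1), the conditional density of $\vartheta$ given the data is proportional on $J$ to $\exp\{N_+(\theta\bar Y-\psi(\theta))\}$, whatever the design. Up to a constant, the exponent equals

$$-\tfrac12N_+\sigma^2(\tilde\theta)(\theta-\hat\vartheta)^2,$$

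with $\tilde\theta$ between $\theta$ and $\hat\vartheta$. Now $\vartheta$ is a.s. interior to $J$, and $\sigma$ is continuous and bounded below on $J$. By dominated convergence, the conditional law of $\sqrt{N_+}\,\sigma(\hat\vartheta)(\hat\vartheta-\vartheta)$ given the data tends to $\mathcal N(0,1)$ in probability. The same then holds for $v_{T_n}\cdot\mathbf Z_n$.

It follows that $V=v_T\cdot\mathbf Z$ is standard normal and independent of $(T,\xi)$, where $\xi=u_T\cdot\mathbf Z$. By (i), $\mathbf Z$ has the standard normal density, whose value at $\mathbf Z$ is $\varphi(\xi)\varphi(V)$. Hence, for Borel $f\ge0$,

$$\int f=\mathbf E\Big[\frac{f(\xi u_T+Vv_T)}{\varphi(\xi)\varphi(V)}\Big]=\mathbf E\Big[\frac{\mathsf Rf(u_T,\xi)}{\varphi(\xi)}\Big].$$

Apply Lemma A.1 to the law of $(u_T,\xi)$ weighted by $1/\varphi(\xi)$. It shows that $\xi$ is standard normal and independent of $T$. Given $T$, the vector $\mathbf Z$ is therefore a rotation of a standard normal pair. So $\mathbf Z$ is independent of $T$, and (A.2) with $a_n=n$ gives (ii).

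Finally, assume (iii) and that no limit point charges $\{0,1\}$. By the first assertion of Lemma A.2, $\mathbf Z_n$ is tight. By the last assertion, each of its limit points is standard normal. This proves (i). $\square$

PROOF OF COROLLARY 1. Suppose that $\sup_{J^K}R_n\le C\sqrt n$ along a subsequence. Place the treatments other than $B$ and $W$ at the left endpoint of $J$. Define $Q_{n,h}$ using a nondegenerate compact interval in the interior of $J$. The regret bound gives $\mathbf E_{n,0}(n-N_B-N_W)=O(\sqrt n)$. So Theorem 3.1 applies along the subsequence, and (iii) holds.

Let $h>0$ and $c=\frac12\min_J\sigma$. For large $n$, under $Q_{n,(h,0)}$, the mean of $B$ exceeds all the others by at least $ch/\sqrt n$. Also, $n-N_B\ge n(1-T_n)$. The symmetric statements hold for $W$ under $Q_{n,(0,h)}$. Adding the two regrets gives

$$2C\ge ch\,\big(\mathbf E_{n,(h,0)}[1-T_n]+\mathbf E_{n,(0,h)}[T_n]\big)\to ch .$$

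This is false for large $h$. $\square$

PROOF OF THEOREM 3.2. By Lemma A.2, we may work along a subsequence on which $(N_k/a_n,Z_k)\to^d(t,Z)$ under $P_{n,0}$, with $0<t<\infty$. Sufficiency follows from the last assertion of that lemma and (A.2).

Conversely, if $Z_k$ is asymptotically standard normal for every $h$, then (A.2) gives

$$\int g=\mathbf E\big[g(Z-h\sqrt t)/\varphi(Z)\big]$$

for every $h$ and every Borel $g\ge0$. Take $g=f(h,\cdot)$ and integrate in $h$. With $u=(\sqrt t,1)/\sqrt{1+t}$, we obtain

$$\int_{\mathbb R^2}f=\mathbf E\Big[\frac{\mathsf Rf(u,Z/\sqrt{1+t})}{\sqrt{1+t}\,\varphi(Z)}\Big].$$

By Lemma A.1, the conditional density of $Z$ given $t$ is proportional to $\varphi$, and hence equal to it. By (A.2), the limit law of $N_k/a_n$ does not depend on $h$. $\square$

PROOF OF THEOREM 4.1. By Proposition 2.2 with $\gamma=\varepsilon_n/n^2$, we may assume that the designs are invariant. Write $d=d_n$, $s=s_n(d)$ and $N^*=N_n^*(d)$. Let $\bar P$ and $\bar{\mathbf E}$ refer to the experiment in which $\Delta$ is uniform on $\{(1-\eta)d\le|\Delta|\le d\}$. It suffices to prove that

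$$\liminf\bar{\mathbf E}[s^2/S^2]\ge1.\tag{A.3}$$

Indeed, $S^{-2}$ is the value of $x(n-x)/n$ at $x=\min(N_B,N_W)\le N_{\rm inf}$. This function is concave and increasing on $[0,n/2]$. For $0<\delta<1$, its value at $(1-\delta)N^*$ is at most $(1-\delta^2)s^{-2}$. So (A.3) and Jensen's inequality give the theorem.

Let $\Lambda_\Delta=dP_\Delta/dP_0$. By (2.2), $\Lambda_\Delta^2=\Lambda_{2\Delta}\exp(\Delta^2/S^2)$. The Cauchy–Schwarz inequality then gives

$$P_\Delta(E)^2\le P_0(E)\,e^{\Delta^2/x^2}\qquad\text{for }E\in\mathcal G_n,\ E\subset\{S\ge x\}.\tag{A.4}$$

Passing to subsequences, we need only consider two cases.

Suppose first that $\sqrt n\,d$ is bounded. Then (4.4) is impossible, so (4.3) holds, and $nS^2\to4$ in $P_0$-probability. By (A.4) with $x=2/\sqrt n$, the same is true in $\bar P$-probability. Since $s^2\ge4/n$, (A.3) follows.

Suppose now that $\sqrt n\,d\to\infty$. Under either (4.3) or (4.4), $\mathbf E_0S^2=o(d^2)$. So (A.4) gives

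$$\bar P(S>cd)\to0\qquad\text{for every }c>0.\tag{A.5}$$

Let $g(x)=1\{|x|>z\}-\alpha$. The function $\mathcal Ag$ is odd and positive on $(0,\infty)$. Hence $w=\mathcal A(\mathcal Ag)$ is even, positive, bounded and continuous. Two integrations by parts give

$$\int w\varphi=\frac12\int x^2g(x)\varphi(x)\,dx=z\varphi(z).$$

Put $F(\Delta)=\mathbf E_\Delta[S^2w(\zeta)]$. Two applications of (2.3), together with (4.2), give

$$F''(\Delta)=P_\Delta(|\zeta|>z)-\alpha\le(1+o(1))\varepsilon_n,\qquad|\Delta|\le1.\tag{A.6}$$

We claim that $F(0)\le4z\varphi(z)/n+o(s^2)$. Under (4.4), this holds because $w$ is bounded. Under (4.3), $nS^2\to4$ in $L^1(P_0)$, and $\zeta=SM_n\to^d\mathcal N(0,1)$ by Proposition 2.1 and the martingale central limit theorem. This proves the claim in that case too.

Integrate (A.6) twice and average over $\Delta$. The linear term cancels by symmetry, so

$$\bar{\mathbf E}[S^2w(\zeta)]\le F(0)+(1+o(1))\frac{\varepsilon_nd^2}2\le(1+o(1))\,z\varphi(z)\,s^2.\tag{A.7}$$

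It remains to remove the weight $w$. Fix $b,c>0$, and let $q(S)=\min(S^2/s^2,b)\,1\{S\le cd\}$. Apply (2.3) to the function $w-z\varphi(z)$, and integrate over the two intervals of length $\eta d$ that carry $\Delta$. Since $q(S)S\le bcd$,

$$\big|\bar{\mathbf E}[q(S)(w(\zeta)-z\varphi(z))]\big|\le Cbc/\eta .$$

Combine this with (A.5), (A.7) and the positivity of $w$. Letting $n\to\infty$ and then $c\to0$, we obtain

$$\limsup\bar{\mathbf E}\min(S^2/s^2,b)\le1 .$$

By Jensen's inequality,

$$\bar{\mathbf E}[s^2/S^2]\ge\frac1{\bar{\mathbf E}\min(S^2/s^2,b)}-\frac1b .$$

Letting $n\to\infty$ and then $b\to\infty$ proves (A.3). $\square$

PROOF OF COROLLARY 2. Otherwise, (4.2) holds along a subsequence with $\varepsilon_n=c/\log n$ for some $0<c<z\varphi(z)$. Condition (4.4) holds with $d_n=1$. Theorem 4.1 then gives $2/(1-\eta)^2\ge2z\varphi(z)/c$ for every $\eta\le1/2$, which is false for small $\eta$. $\square$

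PROOF OF THEOREM 4.2. Let $0<c\le1$, and put

$$\ell=\log(1/\varepsilon),\qquad R=c\sqrt{\frac n{\varepsilon\ell}},\qquad a=\frac Rn,\qquad d=\frac{a\ell}\varepsilon .$$

The condition $\varepsilon\ge n^{-1/4}$ ensures that $d\le1$. Suppose that $\mathcal R(n,\varepsilon)<R$. By Proposition 2.2, some invariant design has regret at most $R$ and Kolmogorov error at most $2\varepsilon$ for $|\Delta|\le1$. We show that this is impossible if $c$ and $\varepsilon_0$ are small. The constants $C$ below do not depend on $c$.

For $0<\delta\le1$, let

$$p(\delta)=P_\delta(\hat\Delta\le0)+P_{-\delta}(\hat\Delta>0).$$

By (2.2), $p(\delta)=\mathbf E_0\min(\Lambda_\delta,\Lambda_{-\delta})$. This is the least sum of error probabilities of any test of $P_\delta$ against $P_{-\delta}$. Compare it with the test that decides according to whether $N_B>n/2$. Markov's inequality gives $p(\delta)\le\min(1,4a/\delta)$, and therefore

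$$\int_0^dp(\delta)\,d\delta\le Ca\ell .\tag{A.8}$$

Let $g=1$ on $(0,\infty)$ and $g=-1$ elsewhere. Then

$$w(x):=\mathcal Ag(x)=\int_0^\infty e^{-t|x|-t^2/2}\,dt\le2\int_0^1e^{-t|x|-t^2/2}\,dt .$$

Define $H(\Delta)=\mathbf E_\Delta[S\,1\{S\le d\}\,w(\zeta)]$. We bound $H(d)$ from above and from below.

On $\{S\le d\}$, the substitution $t=\delta/S$ gives

$$S\,w(\zeta(0))\le2\int_0^d\min(\Lambda_\delta,\Lambda_{-\delta})\,d\delta .$$

Hence $H(0)\le Ca\ell$ by (A.8).

Next let $0<\Delta\le d$. On $\{S>d,\ 0<\hat\Delta\le\Delta\}$ we have $|\zeta(-d)|\le2$, so $dP_\Delta/dP_{-d}\le e^2<8$ there. Consequently,

$$P_\Delta(S>d,\ \zeta\le0)\le p(\Delta)+8p(d).\tag{A.9}$$

By (2.3) and (A.9),

$$H'(\Delta)=\mathbf E_\Delta g(\zeta)-\mathbf E_\Delta[1\{S>d\}g(\zeta)]\le4\varepsilon+p(\Delta)+8p(d).$$

Integrating over $[0,d]$ gives

$$H(d)\le Ca\ell=Cc\sqrt{\ell/(n\varepsilon)} .\tag{A.10}$$

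For the lower bound, we have $P_d(-1<\zeta\le0)\ge0.34-4\varepsilon$. By (A.9), $P_d(S>d,\ \zeta\le0)\le36\varepsilon/\ell$. Since $S^{-2}\le N_W$ and $\mathbf E_dN_W\le R/d$, we also have $P_d(S^2<d/(10R))\le0.1$. So, if $\varepsilon_0$ is small, the event

$$\{-1<\zeta\le0,\ \ \sqrt{d/(10R)}\le S\le d\}$$

has $P_d$-probability at least $0.2$. As $d/R=\ell/(n\varepsilon)$,

$$H(d)\ge\frac{0.2\,w(1)}{\sqrt{10}}\sqrt{\ell/(n\varepsilon)} .$$

This contradicts (A.10) when $c$ is small. $\square$

PROOF OF THEOREM 5.1. Write $s,s',s''$ for the values at the true $\Delta$. We shall use $2/\sqrt n\le s\le C_0\kappa$ and $\kappa\le\rho$. In particular, $n^{-3/2}=o(\kappa^2)$ and $s^2=o(\rho)$.

(i) Extend the $D_i$ to an infinite independent $\mathcal N(\Delta,2)$ sequence. Let $\mathcal E$ be the event that

$$|\bar D(i,j)-\Delta|\le\sqrt{20\log n/(j-i)}\qquad\text{for all }0\le i<j\le n.$$

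A union bound gives $P(\mathcal E^c)\le n^{-3}$. On $\mathcal E$, the Lipschitz bound in (5.1) gives

$$\sqrt{j-i}\;|s(\bar D(i,j))-s|\le C\rho .$$

Since $\rho=o(\sqrt\rho)$, it follows that, uniformly on $\mathcal E$,

$$\tau s^2\sim\rho,\qquad\tau's^2\sim\rho^{1/3},\qquad\hat s/s=1+O(\rho^{5/6}).$$

In particular, $\tau+\tau'=o(s^{-2})=o(n)$, so the first two stages are completed.

Because $\hat s^{-2}\le n/4$, the definition of $N$ gives $0\le\hat s^{-2}-N(n-N)/n\le1$. Thus $N\ge1/(2s^2)>\tau+\tau'$ on $\mathcal E$ for large $n$. Therefore

$$\min(N_B,N_W)=N\quad\text{and}\quad S=\hat s+O(s^3)\qquad\text{on }\mathcal E.\tag{A.11}$$

(ii) Suppose that $\Delta>0$, the other case being symmetric. On $\mathcal E$, the event $N_{\rm inf}>n/2$ requires $D_1+\dots+D_j\le0$ for some $j\ge1/(2s^2)$. Apply the maximal inequality to the mean-one martingale $\exp\{-\frac\Delta2(D_1+\dots+D_j)+j\Delta^2/4\}$.

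(iii) Take a standard Brownian motion $\beta$ with $\beta(j/2)=\frac12\sum_{i\le j}(D_i-\Delta)$. After $j$ pairs, $I_{2j}=j/2$ and $M_{2j}=\beta(j/2)$. Let $\tau_*$ be $\tau$, computed from the infinite sequence and truncated above and below to the integers in $[\rho/(2s^2),2\rho/s^2]$. Put

$$t_1=\frac{\tau_*}2,\qquad t_2=\frac{\lceil\tau_*\rho^{-2/3}\rceil}2,\qquad t=t_1+t_2,\qquad X=\frac{\beta(t)-\beta(t_1)}{t_2}.$$

Both $t_1$ and $t$ are stopping times, and surely $t_1s^2\asymp\rho$ and $t_2s^2\asymp\rho^{1/3}$. Given the past at $t_1$, $X$ is $\mathcal N(0,1/t_2)$. On $\mathcal E$, we have $\tau_*=\tau$ and $\hat s=s(\Delta+X)$. With $Y=|\beta(t)|+\sqrt t$, Doob's inequality gives, in every $L^p$ with $p<\infty$,

$$X=O(s\rho^{-1/6}),\qquad Y=O(\rho^{1/6}/s),\qquad|\beta(t_1)|+\sqrt{t_1}=O(\rho^{1/2}/s).\tag{A.12}$$

Define

$$G_t(r,y)=\Phi\Big(\frac{x-ry}{\sqrt{1-r^2t}}\Big).$$

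For $r^2t\le1/2$ and $i=1,2,3$, we have, uniformly in $x$,

$$|\partial_r^iG_t(r,y)|\le C(|y|+\sqrt t)^i.\tag{A.13}$$

To see this, scale to $t=1$. The argument $A$ of $\Phi$ satisfies $\partial_rA=-y/\sqrt{1-r^2}+Ar/(1-r^2)$. So the $i$th derivative is $\varphi(A)$ times a polynomial in $(A,y)$ with bounded coefficients and degree at most $i$ in $y$.

The value of $S$ is known at the end of stage 2, since it does not depend on which treatment is finally selected. By Proposition 2.1, the conditional probability of $\{\zeta\le x\}$ at that time equals $G_t(S,\beta(t))$ on $\mathcal E$. By (A.11)–(A.13), replacing $S$ by $\hat s$ changes the expectation by $O(s^2\rho^{1/6})=o(\kappa^2)$. Hence

$$P(\zeta\le x)=\mathbf E[G_t(s(\Delta+X),\beta(t));\mathcal E]+o(\kappa^2).$$

Expand $u\mapsto G_t(s(\Delta+u),\beta(t))$ to second order at $0$, and put $u=X$. On $\mathcal E$, $s(\Delta+u)\sim s$ for $|u|\le|X|$. By (5.1), (A.12) and (A.13), the remainder contributes at most

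$$C\kappa^3\,\mathbf E\big[|X|^3(Y^3+Y^2/s+Y/s^2)\big]=O(\kappa^3\rho^{-1/3})=o(\kappa^2).$$

The Taylor polynomial is bounded in $L^2$, so removing the restriction to $\mathcal E$ costs $O(n^{-3/2})$. Write $G$ for $G_t$, and evaluate it and its derivatives at $(s,\beta(t))$. We have shown that

$$P(\zeta\le x)=\mathbf E\big[G+s'X\,\partial_rG+\tfrac12X^2(s''\partial_rG+s'^2\partial_r^2G)\big]+o(\kappa^2).\tag{A.14}$$

Conditionally on the past at $t_1$, Gaussian integration by parts gives

$$\mathbf E[Xf(\beta(t))]=\mathbf Ef'(\beta(t)),\qquad\mathbf E[X^2f(\beta(t))]=\mathbf E[f''(\beta(t))+f(\beta(t))/t_2].$$

Moreover, for deterministic $r\in[s/2,2s]$ and $y$, the strong Markov property gives

$$\mathbf E\,G_t(r,\beta(t)+y)=P(r\beta(r^{-2})+ry\le x)=\Phi(x-ry).$$

The derivatives of $G_t$ grow at most polynomially in $y$, so we may differentiate under the expectation. This yields

$$\mathbf EG=\Phi(x),\qquad\mathbf E\,\partial_r\partial_yG=-\varphi(x),$$

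$$\mathbf E\,\partial_r\partial_y^2G=-2sx\varphi(x),\qquad\mathbf E\,\partial_r^2\partial_y^2G=-2x\varphi(x).$$

The expectation in (A.14) therefore equals

$$\Phi(x)-s'\varphi(x)-(ss''+s'^2)x\varphi(x)+\mathbf E\Big[\frac{s''\partial_rG+s'^2\partial_r^2G}{2t_2}\Big].$$

Given the past at $t_1$, the value of $t_2$ is known, and $G_t(r,\beta(t))$ has mean $G_{t_1}(r,\beta(t_1))$. By (A.12) and (A.13), the last term is thus bounded in absolute value by

$$C\frac{s^2}{\rho^{1/3}}\Big(\frac{\kappa^2}s\cdot\frac{\rho^{1/2}}s+\kappa^2\frac\rho{s^2}\Big)=O(\kappa^2\rho^{1/6}).$$

Since $ss''+s'^2=\frac12(s^2)''$, the proof is complete. $\square$

PROOF OF THEOREM 5.2. The function $s=s_n$ satisfies $|s'|\le\kappa$, $0\le ss''\le\kappa^2$ and $s'''=-3s's''/s$. Together with $n\varepsilon_n\ge1$, this gives (5.1).

Since $(s^2)''=2\kappa^2$, Theorem 5.1(iii) at $x=\pm z$ gives the coverage. Since $S^2\le2$ always, Theorem 5.1(i) gives (4.3).

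Next,

$$\min(N_B,N_W)=\frac{2S^{-2}}{1+\sqrt{1-4/(nS^2)}},$$

and the same formula expresses $N^*=N_n^*(\Delta)$ in terms of $s(\Delta)$. So $\min(N_B,N_W)\sim N^*$ outside an event of probability at most $n^{-3}$.

Let $y=|\Delta|/s(\Delta)$. If $y^2\ge24\log n$, then $P(N_{\rm inf}>n/2)\le2n^{-3}$ by Theorem 5.1(ii), and so $\mathbf EN_{\rm inf}\sim N^*$. Otherwise $\kappa y\le5\rho\to0$, so $N^*\sim n/2$ by (4.1). Both sample sizes are then equivalent to $N^*$ outside the exceptional event, and the conclusion is the same. $\square$

PROOF OF THEOREM 5.3. The lower bound is Theorem 4.2. For the upper bound, let $\varepsilon\ge n^{-1/3}$ and $\varepsilon\log n\to0$, and put

$$\ell=\log(1/\varepsilon),\qquad a=(n\varepsilon\ell)^{-1/2},\qquad R=na=\frac1{a\varepsilon\ell},\qquad\kappa=\sqrt\varepsilon,\qquad d=a\varepsilon^{-3/4}\le1 .$$

We construct a design with Kolmogorov error at most $C\varepsilon$ and regret at most $CR$ for large $n$, where $C$ is absolute. Taking $\varepsilon=\varepsilon_n/C$ then proves the theorem.

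Before the trial, draw $U$ uniformly from $[\varepsilon^{1/4},1]$, and put $L=a/U$. Then $a\le L\le\kappa d$, and $\bar L=\mathbf EL\asymp a\ell$. Fix a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Use the design with profile

$$s_L(\Delta)=\chi(\Delta/d)\,L+(1-\chi(\Delta/d))\,b(\Delta),\qquad b(\Delta)=\sqrt{\bar L^2+\varepsilon^2\Delta^2}.$$

We first check that $s_L$ is a profile, with an absolute constant $C_0$. We have $s_L\ge a\ge2/\sqrt n$ for large $n$, and

$$s_L(\Delta)\le\kappa d+\varepsilon|\Delta|,\tag{A.15}$$

so $s_L\le2\kappa$ on $[-1,1]$. For $j=1,2,3$, $|b^{(j)}|\le3\varepsilon^jb^{1-j}$, which gives the derivative bounds in (5.1) when $|\Delta|>2d$. Since $\varepsilon d\le a\le\bar L$, it also gives $|b^{(j)}|\le3\bar Ld^{-j}$. Hence $|s_L^{(j)}|\le C\kappa d^{1-j}$ for $0\le j\le3$ and $|\Delta|\le2d$. This gives (5.1) on that range.

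Next, $(s_L^2)''=O(\kappa^2)=O(\varepsilon)$. Since $0\le b(\Delta)-\bar L\le\varepsilon|\Delta|$,

$$\mathbf E\,s_L'(\Delta)=(1-\chi(\Delta/d))\,b'(\Delta)-\chi'(\Delta/d)\,\frac{b(\Delta)-\bar L}d=O(\varepsilon).$$

Averaging Theorem 5.1(iii) over $L$ shows that the Kolmogorov error is $O(\varepsilon)$.

Finally, $\min(N_B,N_W)\le2S^{-2}$. By Theorem 5.1(i) and (ii), the regret is at most

$$\mathbf E\frac{3|\Delta|}{s_L(\Delta)^2}+n|\Delta|\,\mathbf E\exp\Big\{-\frac{\Delta^2}{8s_L(\Delta)^2}\Big\}+1 .$$

If $|\Delta|\le2d$, the first term is at most $6d/a^2=6\varepsilon^{1/4}\ell R=o(R)$. If $|\Delta|>2d$, it is at most $3/(2\varepsilon\bar L)=O(R)$.

If $|\Delta|\le d$, then $s_L=a/U$, and the second term is at most

$$2n|\Delta|\int_0^\infty e^{-\Delta^2u^2/(8a^2)}\,du=O(na)=O(R).$$

If $|\Delta|>d$, then $s_L\le2\kappa|\Delta|$ by (A.15), and the second term is at most $ne^{-1/(32\varepsilon)}\to0$. $\square$
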